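\documentclass[12pt,leqno]{article}

\usepackage{amssymb,amsmath,amsthm}
\usepackage[all]{xy}
\usepackage{enumerate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cor}{\mathbf{k}}
\newcommand{\RR}{\mathrm{R}}
\newcommand{\rsect}{\mathrm{R}\Gamma}
\newcommand{\Derb}{\mathsf{D}^{\mathrm{b}}}
\newcommand{\SSi}{\mathrm{SS}}
\newcommand{\mueu}{\mu\mathrm{eu}}
\newcommand{\muhom}{\mu hom}
\newcommand{\cl}{\colon}
\newcommand{\conv}[1]{\mathop{\circ}\limits_{#1}}
\newcommand{\sconv}[1]{\mathop{\ast}\limits_{#1}}
\newcommand{\aconv}[1]{\mathop{\circ}\limits^{a}_{#1}}
\newcommand{\atimes}[1]{\mathop{\times}\limits^{a}_{#1}}
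\DeclareMathOperator{\loc}{loc}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}

\title{Microlocal Euler classes and Thom classes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Kashiwara and Schapira proved that the microlocal Euler class of trace
kernels is compatible with composition. We give a direct proof of their
theorem, under the same hypotheses. The class is expressed by local
cohomology along a single function, and the two sides of the formula then
appear as the two ends of a linear homotopy.

The product of classes comes out in its explicit form, a cup product followed
by an integration. The proof uses neither the composition of $\muhom$ nor the
operations on Fourier--Sato transforms.
\end{abstract}

\tableofcontents

\section{Introduction}

The method of this paper can be seen on the constant sheaf, and we begin with
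this case. Let $M$ be a Riemannian manifold and write $(x,z,\xi)$ for a point
of $TM\times_MT^*M$. This space carries two Thom classes, $\tau(z)$ and
$\tau(\xi)$. The first one is the class of the diagonal $\Delta$ of
$M\times M$, read in a tubular neighborhood. The second one is the class of
the zero-section of $T^*M$, that is, the characteristic cycle of the constant
sheaf. They are joined by the classes $\tau((1-t)z+t\xi)$, all supported in
$\{\langle z,\xi\rangle\leq0\}$. Thus one goes from the diagonal to the
characteristic cycle by relaxing the support condition to
$\langle z,\xi\rangle\leq0$ and then setting $z=0$.

Characteristic cycles of $\R$-constructible sheaves are due to
Kashiwara~\cite{Ka85} (see also~\cite[Ch.~IX]{KS90}), and their analogues for
elliptic pairs to Schapira and Schneiders~\cite{ScSn94}. In~\cite{KS14},
Kashiwara and Schapira put both in one framework. A \emph{trace kernel} is a
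complex of sheaves $K$ on $M\times M$ equipped with morphisms
\[
\cor_\Delta\xrightarrow{\ u\ }K\xrightarrow{\ v\ }\omega_\Delta,
\]
and it has a microlocal Euler class $\mueu(K)$ on $T^*M$, with support
controlled by the microsupport of $K$. Their main theorem
\cite[Th.~6.3]{KS14}, in the explicit form given by \cite[Th.~4.6]{KS14},
concerns trace kernels $K_{12}$ on $M_1\times M_2$ and $K_{23}$ on
$M_2\times M_3$. Under a properness condition on the microsupports, their
composition $K_{13}$ is a trace kernel and
\begin{equation}\label{eq:intro}
\mueu(K_{13})=\int_{T^*M_2}\mueu(K_{12})\cup\mueu(K_{23})
\end{equation}
(see Theorem~\ref{th:main} for the full statement).

The proof in~\cite{KS14} is adapted from~\cite{KS12}. It rests on a
composition morphism for the functor $\muhom$, which is built from the
behavior of specialization and of the Fourier--Sato transform under products,
inverse images and direct images. One needs this morphism to send the
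identities of the two kernels to the identity of their composition. A second
theorem then identifies the resulting product with the integral
in~\eqref{eq:intro}. Ike~\cite{Ik16} follows the same route for Lefschetz
classes; the compatibility with identities is asserted in the proof of his
Theorem~4.3. Specialization and Fourier transform are also the tools
of~\cite{SXY26} in the \'etale setting.

We argue as follows. First, the recipe described above applies to any trace
kernel, with $u$ in place of $\tau(z)$. The very definition of the
microsupport gives the resulting class the required support, and this class
is $\mueu(K)$ (Proposition~\ref{pro:mueu}). Next, let $z_2$ and $z_2'$ be the
coordinates normal to the diagonal of $M_2$ for $K_{12}$ and for $K_{23}$. We
make the substitution
\begin{equation}\label{eq:subst}
z_2'=z_2+ts,\qquad 0\leq t\leq1.
\end{equation}
For $t=1$ this is a change of coordinates, and it gives the right-hand side
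of~\eqref{eq:intro}. For $t=0$ it is the restriction which defines $K_{13}$,
and it gives the left-hand side. The hypothesis of the theorem keeps the
supports proper in between. Microlocalization appears only once, when we
compare our formula for $\mueu(K)$ with its original definition.

The last section is not used in the proof. It translates the result into the
language of $\muhom$.

Let us indicate the sources of the ideas. The
substitution~\eqref{eq:subst} is the deformation to the normal bundle, used as
in the theory of Gysin maps~\cite[Ch.~5--6]{Fu84}. The link between
microlocalization and the vanishing cycles of the pairing
$\langle z,\xi\rangle$ is known; see \cite[Th.~4.1]{Ki21} in the complex
algebraic case. Our way of shrinking the support of a class is in the spirit
of the cosection localization of~\cite{KL13}. Families of characteristic
cycles of constructible sheaves are studied in~\cite{SV96,FKT26}.

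\section{A short review on microsupports and Thom classes}

Manifolds are real and of class $C^\infty$, and $\cor$ is a commutative unital
ring of finite global dimension. Our reference for sheaves is~\cite{KS90}.
Tensor products are always derived. For $Z$ closed in $W$ and
$G\in\Derb(\cor_W)$, we identify $H^0_Z(W;G)$ with $\Hom(\cor_Z,G)$. A class
keeps its name when its support is enlarged. We write $f^*$ for the pull-back
of classes and of covectors.

When the map is clear, we omit inverse images in the coefficients. In
particular, the dualizing complex $\omega_M$ is regarded as an invertible
object on any space over $M$. The space $M\times M$ lies over $M$ by the first
projection.

\subsubsection*{Microsupports}

For a morphism of manifolds $f\cl W\to X$, set
$f^+F=f^!F\otimes(f^!\cor_X)^{\otimes-1}$. Then $(fg)^+\simeq g^+f^+$ and
$f^+\rsect_Z\simeq\rsect_{f^{-1}Z}f^+$. There is a morphism of functors
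$\theta_f\cl f^{-1}\to f^+$, and
$\theta_{fg}=\theta_g\circ g^{-1}\theta_f$ (see~\cite[\S3.1]{KS90}).

Let $F\in\Derb(\cor_X)$ and $G\in\Derb(\cor_W)$. We use the following facts
\cite[\S5.1 and Prop.~5.4.1, 5.4.4, 5.4.13]{KS90}.
\begin{enumerate}
\item[(S1)] If $\varphi$ is a real function with $\varphi(w)=0$ and
$d\varphi(w)\notin\SSi(G)$, then $(\rsect_{\{\varphi\geq0\}}G)_w=0$. The set
$\SSi(G)$ meets the zero-section along $\Supp(G)$.
\item[(S2)] $\SSi(F\boxtimes G)\subset\SSi(F)\times\SSi(G)$.
\item[(S3)] If $f$ is proper on $\Supp(G)$, then every
$\zeta\in\SSi(\RR f_*G)$ satisfies $f^*\zeta\in\SSi(G)$ at some point of the
fiber of $f$.
\item[(S4)] Assume that $f$ is non-characteristic for $F$, that is, no nonzero
covector of $\SSi(F)$ pulls back to zero. Then
$\SSi(f^{-1}F)\subset f^*\SSi(F)$, and $\theta_f\cl f^{-1}F\to f^+F$ is an
isomorphism.
\end{enumerate}

Let $N\subset X$ be closed, let $L\in\Derb(\cor_X)$ be invertible, and let
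$u\cl\rsect_NL\to F$ be a morphism. If $f$ is non-characteristic for $F$, we
define by (S4)
\[
u_f\cl\ \rsect_{f^{-1}N}f^{-1}L\simeq f^+\rsect_NL
\xrightarrow{\ f^+u\ }f^+F\simeq f^{-1}F.
\]
For $Z$ closed in $f^{-1}N$ and $L'$ invertible, we also write $u_f$ for the
induced map $H^0_Z(W;L\otimes L')\to H^0_Z(W;F\otimes L')$. These maps come
from one morphism of sheaves, so $u_f(c\cup c')=u_f(c)\cup c'$ for any class
$c'$ with invertible coefficients.

\begin{lemma}\label{le:uf}
Let $g\cl W'\to W$. If $f$ and $fg$ are non-characteristic for $F$, then
$g^*u_f(c)=u_{fg}(g^*c)$.
\end{lemma}
\begin{proof}
Since $\theta$ is natural and transitive, the diagram
\[
\xymatrix@C=9ex{
g^{-1}f^+\rsect_NL\ar[r]^-{u}\ar[d]_-{\theta_g}
 &g^{-1}f^+F\ar[d]_-{\theta_g}
 &g^{-1}f^{-1}F\ar[l]_-{\theta_f}^-{\sim}\ar@{=}[d]\\
(fg)^+\rsect_NL\ar[r]^-{u}&(fg)^+F&(fg)^{-1}F\ar[l]_-{\theta_{fg}}^-{\sim}
}
\]
commutes. The same diagram for $\rsect_NL\to L$ shows that the left vertical
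arrow commutes with the morphisms to $(fg)^{-1}L$. As its source is supported
in $(fg)^{-1}N$, this property determines it. Hence it is the usual pull-back
on local cohomology.
\end{proof}

\subsubsection*{Thom classes}

Let $W$ be a space over $M$ and $\sigma$ a section of $W\times_MTM$. We denote
by $\tau(\sigma)\in H^0_{\{\sigma=0\}}(W;\omega_M)$ the pull-back by $\sigma$
of the Thom class of $TM$. We do the same for $T^*M$, identified with $TM$ by
a Riemannian metric, and we write
$\tau(\sigma_1,\dots,\sigma_m)=\tau(\sigma_1)\cup\dots\cup\tau(\sigma_m)$. If
the sections vary in a homotopy and their common zeros stay in a closed set
$Z$, then this class does not change as a class with support in $Z$.

We choose a tubular neighborhood of the diagonal, that is, an open embedding
$TM\hookrightarrow M\times M$, $(x,z)\mapsto(x,e_x(z))$, with $e_x(0)=x$ and
$de_x(0)=\id$. On a product of manifolds we use the product embedding. We
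identify $T^*M$ with $T^*_\Delta(M\times M)$ by
$(x;\xi)\mapsto(x,x;\xi,-\xi)$. In the coordinates $(x,z)$, this covector is
$-\xi\,dz$.

\section{Microlocal Euler classes by localization}

Consider a manifold $W$, a function $\varphi\cl W\to\R$, a closed subset $S$
of $\varphi^{-1}(0)$ and $G\in\Derb(\cor_W)$. We say that a closed subset $C$
of $S$ is \emph{admissible} if it contains every $w\in S$ such that
$d\varphi(w)\in\SSi(G)$. Set $A=\rsect_{\{\varphi\geq0\}}G$. By (S1), $A|_S$
is then supported in $C$.

\begin{definition}
The \emph{localization map}
$\loc\cl H^0_{\{\varphi\geq0\}}(W;G)\to H^0_C(S;G)$ is the composition
\begin{equation}\label{eq:loc}
H^0(W;A)\to H^0(S;A|_S)\xleftarrow{\ \sim\ }H^0_C(S;A|_S)\to H^0_C(S;G|_S).
\end{equation}
\end{definition}

It applies in particular to classes supported in $S$, and it does not change
when $W$ is replaced with a neighborhood of $S$. The next lemma will be used
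with $m=1$ and $m=2$.

\begin{lemma}\label{le:loc}
Let $(W,\varphi,S,G,C)$ and $(W_i,\varphi_i,S_i,G_i,C_i)$, $1\leq i\leq m$, be
as above. Let $f_i\cl W\to W_i$ be maps such that
\[
f_i(S)\subset S_i,\qquad\varphi=\sum_i\varphi_i\circ f_i,\qquad
S\cap\bigcap_if_i^{-1}C_i\subset C,
\]
and let $\alpha\cl\bigotimes_if_i^{-1}G_i\to G$ be a morphism. Then, for
$c_i\in H^0_{\{\varphi_i\geq0\}}(W_i;G_i)$,
\[
\loc\bigl(\alpha(f_1^*c_1\cup\dots\cup f_m^*c_m)\bigr)
=\alpha\bigl(f_1^*\loc c_1\cup\dots\cup f_m^*\loc c_m\bigr)
\quad\text{in }H^0_C(S;G).
\]
\end{lemma}
\begin{proof}
Set $A_i=\rsect_{\{\varphi_i\geq0\}}G_i$. The object
$\bigotimes_if_i^{-1}A_i$ is supported in $\{\varphi\geq0\}$, so $\alpha$
lifts to a morphism $\bigotimes_if_i^{-1}A_i\to A$. Each of the three arrows
of~\eqref{eq:loc} commutes with pull-backs, with cup products, and with this
lift and $\alpha$.
\end{proof}

To a manifold $M$ we attach the data
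\begin{equation}\label{eq:WM}
W_M=TM\times_MT^*M,\qquad\varphi_M=-\langle z,\xi\rangle,\qquad
S_M=\{z=0\}=T^*M.
\end{equation}
At a point of $S_M$ we have $d\varphi_M=-\xi\,dz$. In particular, the
zero-section $M$ of $T^*M$ is admissible for $G=\omega_M$.

\begin{lemma}\label{le:thom}
We have $\loc\tau(z)=\tau(\xi)$ in $H^0_M(T^*M;\omega_M)$.
\end{lemma}
\begin{proof}
For $0\leq t\leq1$, the zeros of $(1-t)z+t\xi$ lie in $\{\varphi_M\geq0\}$.
Hence $\loc\tau(z)=\loc\tau(\xi)$. The class $\tau(\xi)$ belongs to
$H^0_{\{\xi=0\}}(W_M;\omega_M)=H^0_{\{\xi=0\}}(W_M;A)$. Its restriction to
$S_M$ is therefore already a class with support in $M$, and this restriction
is its localization.
\end{proof}

\subsubsection*{Trace kernels}

We recall \cite[Def.~5.1 and 5.2]{KS14}. A trace kernel on $M$ consists of an
object $K\in\Derb(\cor_{M\times M})$, a class
$u\in H^0_\Delta(M\times M;K)$ and a morphism $v\cl K\to\omega_\Delta$. Here
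$\omega_\Delta$ is $\omega_M$ placed on the diagonal. Let $\Lambda$ be a
closed conic subset of $T^*M$ which contains
$\SSi(K)\cap T^*_\Delta(M\times M)$. Applying Sato's functor
$\mu_\Delta\simeq\muhom(\cor_\Delta,\,\cdot\,)$ to $u$ and $v$, one gets
morphisms on $T^*M$
\begin{equation}\label{eq:defmueu}
\cor_{T^*M}\to\mu_\Delta K\to\omega_M.
\end{equation}
The middle term is supported in $\Lambda$, so the first arrow factors uniquely
through $\cor_\Lambda$. The resulting element of
$H^0_\Lambda(T^*M;\omega_M)$ is $\mueu(K)$.

Now pull $K$ back by the submersion $p\cl W_M\to TM\subset M\times M$. By
(S4), $\Lambda$ is admissible for $p^{-1}K$. We write $\loc u$ for
$\loc(p^*u)$.

\begin{proposition}\label{pro:mueu}
We have $\mueu(K)=v(\loc u)$ in $H^0_\Lambda(T^*M;\omega_M)$.
\end{proposition}
\begin{proof}
Set $P=\{\varphi_M\geq0\}$ and $\Psi(K)=(\rsect_Pp^{-1}K)|_{z=0}$. Let $\nu$
denote the specialization along $\{z=0\}$, on $TM$ as well as on $W_M$. It
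commutes with $p^{-1}$, it does not change the restriction to $\{z=0\}$, and
it preserves the property of being supported in a closed set conic in $z$
(see \cite[Th.~4.2.3, Prop.~4.2.5]{KS90}). By definition, $\mu_\Delta K$ is
the direct image on $T^*M$ of $\rsect_Pp^{-1}\nu K$. This object is conic in
$z$, so its direct image is its restriction to $\{z=0\}$
(see \cite[Prop.~3.7.5]{KS90}). Thus $\mu_\Delta K\simeq\Psi(\nu K)$.

The source of $\nu\rsect_Pp^{-1}K\to\nu p^{-1}K\simeq p^{-1}\nu K$ is
supported in $P$. Hence this morphism factors through $\rsect_Pp^{-1}\nu K$.
Setting $z=0$, we get a morphism $\Psi(K)\to\mu_\Delta K$, functorial in $K$.
For an object supported in $\Delta$, both sides are its inverse image on
$T^*M$ and the morphism is the identity. We obtain a commutative diagram
\[
\xymatrix@R=4ex{
\cor_{T^*M}\ar[r]^-u\ar@{=}[d]&\Psi(K)\ar[r]^-v\ar[d]&\omega_M\ar@{=}[d]\\
\cor_{T^*M}\ar[r]^-u&\mu_\Delta K\ar[r]^-v&\omega_M
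}
\]
whose middle terms are supported in $\Lambda$. The top row defines
$v(\loc u)$ and the bottom row is~\eqref{eq:defmueu}.
\end{proof}

\section{Compositions of classes and of trace kernels}

\begin{notation}
Let $M_1,M_2,M_3$ be manifolds. As in~\cite{KS14}:
\begin{enumerate}[(i)]
\item $M_{12}=M_1\times M_2$, $M_{1122}=M_1\times M_1\times M_2\times M_2$,
$\omega_{12}=\omega_{M_{12}}$, $\Delta_{12}\subset M_{1122}$ is the diagonal,
and so on.
\item $p_{ij}\cl T^*M_{123}\to T^*M_{ij}$ is the projection, and $p_{12^a}$ is
$p_{12}$ followed by $\xi_2\mapsto-\xi_2$.
\item For $\Lambda_{ij}\subset T^*M_{ij}$, we set
$\Lambda_{12}\atimes{2}\Lambda_{23}
=p_{12^a}^{-1}\Lambda_{12}\cap p_{23}^{-1}\Lambda_{23}$. Its image by $p_{13}$
is $\Lambda_{12}\aconv{2}\Lambda_{23}$.
\end{enumerate}
Two copies of $M_2$ will occur. A prime, as in $\omega_2'$ or $z_2'$, marks
the one which comes from $M_{23}$.
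\end{notation}

\subsubsection*{Composition of classes}

We denote by
\[
\int_{T^*M_2}\cl\
\RR p_{13!}(\omega_1\otimes\omega_2\otimes\omega_2'\otimes\omega_3)
\to\omega_{13}
\]
the integration along the fibers of $T^*M_2\to M_2$, followed by the
integration on $M_2$. The first one absorbs $\omega_2'$ and sends
$\tau(\xi_2)$ to $1$. The second one absorbs $\omega_2$.

Let $\Lambda_{12}$ and $\Lambda_{23}$ be closed conic sets such that $p_{13}$
is proper on $\Lambda_{12}\atimes{2}\Lambda_{23}$. For
$\lambda_{ij}\in H^0_{\Lambda_{ij}}(T^*M_{ij};\omega_{ij})$, set
\begin{equation}\label{eq:prod}
\lambda_{12}\aconv{2}\lambda_{23}
=\int_{T^*M_2}p_{12^a}^*\lambda_{12}\cup p_{23}^*\lambda_{23}.
\end{equation}
This class has support in $\Lambda=\Lambda_{12}\aconv{2}\Lambda_{23}$. For a
trace kernel $K$ on $M_{12}$, the same formula with $\lambda_{12}=\mueu(K)$
defines a morphism
\[
\Phi_K\cl\rsect_{\Lambda_{23}}(T^*M_{23};\omega_{23})\to
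\rsect_{\Lambda}(T^*M_{13};\omega_{13}).
\]

\subsubsection*{Composition of trace kernels}

For $ij=12,23$, let $(K_{ij},u_{ij},v_{ij})$ be a trace kernel on $M_{ij}$,
and let $\Lambda_{iijj}\subset T^*M_{iijj}$ be a closed conic set containing
$\SSi(K_{ij})$. We assume that
\begin{equation}\label{hyp}
\Sigma=\Lambda_{1122}\atimes{22}\Lambda_{2233}
\text{ is proper over }T^*M_{1133}.
\end{equation}
We denote by $\chi\cl\Sigma\to T^*M_{1133}$ the projection, and we set
\[
\Lambda_{1133}=\chi(\Sigma),\qquad
\Lambda_{ij}=\Lambda_{iijj}\cap T^*_{\Delta_{ij}}M_{iijj}\quad(ij=12,23,13).
\]
Consider the diagonal embedding and the projection
\[
X=M_{1122}\times M_{2233}\xleftarrow{\ \delta\ }Y=M_{112233}
\xrightarrow{\ q\ }M_{1133}.
\]
A point of $\Sigma$ is the same as a covector
$\zeta\in\Lambda_{1122}\times\Lambda_{2233}$, based at a point of $Y$, such
that $\delta^*\zeta$ vanishes along the fiber of $q$. One then has
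$\delta^*\zeta=q^*\chi(\zeta)$. Set
\[
F=K_{12}\boxtimes K_{23},\qquad
H=\delta^{-1}F\otimes(\omega_2')^{\otimes-1},\qquad K_{13}=\RR q_!H.
\]
Thus $K_{13}=K_{12}\conv{22}\widetilde K_{23}$, where
$\widetilde K_{23}=\omega_2^{\otimes-1}\otimes K_{23}$.

\begin{lemma}\label{le:hyp}
The map $\delta$ is non-characteristic for $F$, the map $q$ is proper on
$\Supp(H)$, and $\SSi(K_{13})\subset\Lambda_{1133}$.
\end{lemma}
\begin{proof}
By (S2), $\SSi(F)\subset\Lambda_{1122}\times\Lambda_{2233}$. The fiber of
$\chi$ over a zero covector is compact and conic, so it consists of zero
covectors. This is the first assertion. The second one follows by restricting
$\chi$ to the zero-section, and the third one from (S3) and (S4).
\end{proof}

Set $N=\Delta_{12}\times\Delta_{23}$ and
$L=\omega_1\otimes\omega_2\otimes\omega_2'\otimes\omega_3$. Note that
$\delta^{-1}N=\Delta_{123}$. The Thom class of $N$ is an isomorphism
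$\cor_N\simeq\rsect_NL$. Hence there is a unique morphism
$u\cl\rsect_NL\to F$ such that
\begin{equation}\label{eq:u}
u\bigl(\tau(z_1,z_2,z_2',z_3)\bigr)=u_{12}\boxtimes u_{23}.
\end{equation}
Set $v=v_{12}\boxtimes v_{23}\cl F\to L_N$. Twisting $u_\delta$ and
$\delta^{-1}v$ by $(\omega_2')^{\otimes-1}$, we get
\begin{equation}\label{eq:uprime}
u'=u_\delta\bigl(\tau(z_1,z_2,z_3)\bigr)\cl\cor_{\Delta_{123}}\to H,\qquad
v'\cl H\to\omega_{\Delta_{123}}.
\end{equation}
Finally, we define
\begin{equation}\label{eq:uv13}
\begin{aligned}
u_{13}&\cl\ \cor_{\Delta_{13}}\to\RR q_*\cor_{\Delta_{123}}
 \xrightarrow{\ u'\ }\RR q_*H\simeq K_{13},\\
v_{13}&\cl\ K_{13}\xrightarrow{\ v'\ }\RR q_!\omega_{\Delta_{123}}
 \xrightarrow{\ \int_{M_2}\ }\omega_{\Delta_{13}}.
\end{aligned}
\end{equation}
These are the morphisms of \cite[Th.~6.3~(a)]{KS14}, where
$\RR q_*\delta^+(G_1\boxtimes G_2)$ is written $G_1\sconv{22}G_2$. The Thom
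classes only serve to fix the identifications of orientation sheaves, which
are implicit there.

\section{Functoriality of microlocal Euler classes}

We keep the notations of the preceding section and assume~\eqref{hyp}. Let $W$
be the manifold of points $(x,\xi,z,s)$ with $(x;\xi)\in T^*M_{123}$,
$z\in T_xM_{123}$ and $s\in T_{x_2}M_2$. Set
\[
S=\{z=0,\ s=0\}=T^*M_{123},\qquad
\varphi=-\langle z_1,\xi_1\rangle-\langle s,\xi_2\rangle
-\langle z_3,\xi_3\rangle.
\]
Using the tubular neighborhoods, define $r\cl W\to Y$ by
$r(x,\xi,z,s)=(x,z)$, and $h\cl W\times\R\to X$ by
\[
h_t(x,\xi,z,s)=\bigl((x_1,z_1),(x_2,z_2)\,;\,(x_2,z_2+ts),(x_3,z_3)\bigr).
\]
Then $h_0=\delta\circ r$ and $h_t(S)\subset N$, and $h_t^{-1}L$ does not
depend on $t$. We shall also use
\[
W'=\{s=0,\ \xi_2=0\}\subset W,\qquad S'=S\cap W'=T^*M_{13}\times M_2.
\]

\begin{lemma}\label{le:crit}
\begin{enumerate}[\rm(i)]
\item On an open neighborhood $\Omega$ of $S\times\R$, the map $h$ and all the
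maps $h_t$ are non-characteristic for $F$.
\item There is a closed set $C\subset S$ with the following properties. It
contains $\Lambda_{12}\atimes{2}\Lambda_{23}$, the map $p_{13}$ is proper on
it, and $p_{13}(C)\subset\Lambda_{13}$. With respect to $\varphi$, the set $C$
is admissible for $h_t^{-1}F$ when $0\leq t\leq1$, the set
$C\times[0,1]\subset S\times[0,1]$ is admissible for $h^{-1}F$, and
$C\cap S'\subset S'$ is admissible for $(r^{-1}H)|_{W'}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $w=(x;\xi)\in S$ and let $\zeta$ be a covector at $h_t(w)$. Denote by
$\eta(\zeta)\in T^*_{x_2}M_2$ its $dz_2'$-component. At $w$ we have
\begin{equation}\label{eq:dh}
h_t^*\zeta=r^*\delta^*\zeta+t\,\eta(\zeta)\,ds,\qquad
d\varphi=r^*q^*(\xi_1,-\xi_1,\xi_3,-\xi_3)-\xi_2\,ds.
\end{equation}
The first formula also gives $h^*\zeta$, since $\partial h/\partial t=0$ for
$s=0$. Note that $r$ is a submersion which does not depend on $s$.

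\medskip\noindent
(i) If $h_t^*\zeta=0$, then $\delta^*\zeta=0$. By Lemma~\ref{le:hyp}, $h_t$ is
non-characteristic at $w$. This condition is open in $(w,t)$, and it implies
the same condition for $h$.

\medskip\noindent
(ii) By~\eqref{eq:dh}, the equation $h_t^*\zeta=d\varphi$ means that
\begin{equation}\label{eq:crit}
\delta^*\zeta=q^*(\xi_1,-\xi_1,\xi_3,-\xi_3)\quad\text{and}\quad
\xi_2=-t\,\eta(\zeta).
\end{equation}
Let $\Sigma_0$ be the set of $\zeta\in\Sigma$ which are based at a point
$x\in\Delta_{123}$ and for which $\chi(\zeta)$ has the form
$(\xi_1,-\xi_1,\xi_3,-\xi_3)$. Let $C$ be the image of the map
\[
\Sigma_0\times[0,1]\to S,\qquad
(\zeta,t)\mapsto(x;\xi_1,-t\,\eta(\zeta),\xi_3).
\]
The first two assertions of admissibility follow from (S4)
and~\eqref{eq:crit}. So does the third one, since on $W'$ only the first
equation of~\eqref{eq:crit} remains and one may take $t=0$.

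The set $\Sigma_0$ is closed in $\Sigma$. By~\eqref{hyp},
$\Sigma_0\times[0,1]$ is proper over $T^*M_{13}$, with image in
$\Lambda_{13}$. Hence $C$ is closed and has the same two properties. Finally,
a point $(x;\xi)$ of $\Lambda_{12}\atimes{2}\Lambda_{23}$ is obtained with
$t=1$ and
$\zeta=(\xi_1,-\xi_1,-\xi_2,\xi_2\,;\,\xi_2,-\xi_2,\xi_3,-\xi_3)$.
\end{proof}

\begin{theorem}[Kashiwara--Schapira]\label{th:main}
Let $K_{12}$ and $K_{23}$ be trace kernels with
$\SSi(K_{ij})\subset\Lambda_{iijj}$, and assume~\eqref{hyp}. Then:
\begin{enumerate}[\rm(a)]
\item The morphisms~\eqref{eq:uv13} make
$K_{13}=K_{12}\conv{22}\widetilde K_{23}$ a trace kernel on $M_{13}$, with
microsupport in $\Lambda_{1133}$.
\item $\mueu(K_{13})=\mueu(K_{12})\aconv{2}\mueu(K_{23})$ in
$H^0_{\Lambda_{13}}(T^*M_{13};\omega_{13})$.
\item Let $M_4$ be a manifold and $\Lambda_{34}\subset T^*M_{34}$ a closed
conic set for which $\Phi_{K_{12}}\circ\Phi_{K_{23}}$ and $\Phi_{K_{13}}$ are
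defined. These two morphisms are equal, supports being taken in
$\Lambda_{13}\aconv{3}\Lambda_{34}$.
\end{enumerate}
\end{theorem}
\begin{proof}
(a) This was obtained in Lemma~\ref{le:hyp} and~\eqref{eq:uv13}.

\medskip\noindent
(b)--(i) \emph{The homotopy.} We work on $\Omega$ and on its slices. Regard
$\tau(s)$ as a class with coefficients in $\omega_2'$, and set
\[
U=u_h\bigl(\tau(z_1,z_2,s,z_3)\bigr)\in H^0_{S\times\R}(\Omega;h^{-1}F).
\]
By Lemma~\ref{le:uf}, its restriction to the slice at $t$ is
$U_t=u_{h_t}\bigl(\tau(z_1,z_2,s,z_3)\bigr)$. By Lemma~\ref{le:crit}, we have
a class
\[
v(\loc U)\in H^0_{C\times[0,1]}(S\times[0,1];L).
\]
By Lemma~\ref{le:loc}, its restriction to $S\times\{t\}$ is $v(\loc U_t)$.
Homotopy invariance of cohomology gives
\begin{equation}\label{eq:homotopy}
v(\loc U_0)=v(\loc U_1)\quad\text{in }H^0_C(T^*M_{123};L).
\end{equation}
Since $C$ is proper over $\Lambda_{13}$, both sides can be integrated along
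$T^*M_2$ to classes with support in $\Lambda_{13}$. We compute these two
integrals.

\medskip\noindent
(b)--(ii) \emph{The end $t=1$.} We have $\tau(z_2,s)=\tau(z_2,z_2+s)$, by the
homotopy $(z_2,\lambda z_2+s)$. Lemma~\ref{le:uf} with $f=\id_X$ and $g=h_1$,
together with~\eqref{eq:u}, then gives
\[
U_1=h_1^*(u_{12}\boxtimes u_{23}).
\]
On the other hand,
\[
\varphi=\varphi_{M_{12}}(z_1,z_2;\xi_1,-\xi_2)
+\varphi_{M_{23}}(z_2+s,z_3;\xi_2,\xi_3).
\]
Apply Lemma~\ref{le:loc} to the two maps $W\to W_{M_{12}}$ and
$W\to W_{M_{23}}$ which appear in this formula. We get
$\loc U_1=p_{12^a}^*\loc u_{12}\cup p_{23}^*\loc u_{23}$. By
Proposition~\ref{pro:mueu},
\begin{equation}\label{eq:t1}
\int_{T^*M_2}v(\loc U_1)=\mueu(K_{12})\aconv{2}\mueu(K_{23}).
\end{equation}

\medskip\noindent
(b)--(iii) \emph{The end $t=0$.} Lemma~\ref{le:uf} with $f=\delta$ and $g=r$,
together with~\eqref{eq:uprime}, gives
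\[
U_0=r^*u'\cup\tau(s).
\]
Denote by $\loc u'\in H^0_{C\cap S'}(S';H)$ the localization of
$(r^*u')|_{W'}$. This time we write
\[
\varphi=\varphi_{M_{13}}(z_1,z_3;\xi_1,\xi_3)+\varphi_{M_2}(s;\xi_2).
\]
Apply Lemma~\ref{le:loc} to the projection $W\to W'$ and to the map
$W\to W_{M_2}$ given by $(x_2,s,\xi_2)$. By Lemma~\ref{le:thom}, we get
$\loc U_0=\loc u'\cup\tau(\xi_2)$. Since $\tau(\xi_2)$ has integral $1$ on the
fibers,
\begin{equation}\label{eq:t0}
\int_{T^*M_2}v(\loc U_0)=\int_{M_2}v'(\loc u').
\end{equation}

\medskip\noindent
(b)--(iv) \emph{Integration on $M_2$.} Let $b\cl W'\to W_{M_{13}}$ be the map
which forgets $(x_2,z_2)$, and let $\alpha\cl q^{-1}K_{13}\to H$ be the
adjunction morphism. By~\eqref{eq:uv13}, $\alpha(q^*u_{13})=u'$ as classes
with support in $q^{-1}\Delta_{13}$. Lemma~\ref{le:loc}, applied to $b$, gives
\begin{equation}\label{eq:push}
\alpha(b^*\loc u_{13})=\loc u'\quad\text{in }
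H^0_{\Lambda_{13}\times M_2}(S';H).
\end{equation}
Now restrict $b$ to $S'\to T^*M_{13}$. It is proper on the support of $H$, by
Lemma~\ref{le:hyp}. The group in~\eqref{eq:push} is therefore
$H^0_{\Lambda_{13}}(T^*M_{13};\RR b_!H)$, and \eqref{eq:push} reads
$\beta(\loc u_{13})=\loc u'$, where $\beta\cl K_{13}\to\RR b_!H$ is adjoint to
$\alpha$. By base change, $\beta$ is the inverse image on $T^*M_{13}$ of the
restriction morphism $\RR q_!H\to\RR q_!(H_{\Delta_{123}})$. Hence
$v_{13}=\int_{M_2}\circ\,v'\circ\beta$ on $T^*M_{13}$. By
Proposition~\ref{pro:mueu},
\[
\int_{M_2}v'(\loc u')=v_{13}(\loc u_{13})=\mueu(K_{13}).
\]
With \eqref{eq:homotopy}, \eqref{eq:t1} and~\eqref{eq:t0}, this proves (b).

\medskip\noindent
(c) By base change and the projection formula,
$\Phi_{K_{12}}\circ\Phi_{K_{23}}$ is obtained by pulling back to
$T^*M_{1234}$, taking the cup product with $\mueu(K_{12})$ and
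$\mueu(K_{23})$, and integrating along $T^*M_2\times T^*M_3$. (The antipodal
maps are placed as in~\eqref{eq:prod}.) Integrating first along $T^*M_2$ and
using (b), we find $\Phi_{K_{13}}$.
\end{proof}

\section{Link with the composition of $\muhom$}

In~\cite{KS14}, the product of classes and the maps $\Phi_K$ are first
introduced by means of a morphism of functors
\[
\gamma\cl\muhom(G_1,F_1)\aconv{22}\muhom(G_2,F_2)\to
\muhom(G_1\sconv{22}G_2,F_1\conv{22}F_2).
\]
They are identified afterwards with~\eqref{eq:prod}, in
\cite[Th.~4.6, Prop.~6.2]{KS14}. We explain how to recover this
identification from one example.

The product $\circ^\gamma$ is obtained by applying $\gamma$ to the pairs
$(\cor_{\Delta_{12}},\omega_{\Delta_{12}})$ and
$(\cor_{\Delta_{23}},\omega_{\Delta_{23}})$, the second one being twisted by
$\omega_2^{\otimes-1}$. One then composes with
$\cor_{\Delta_{13}}\to\RR q_*\cor_{\Delta_{123}}$ and
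$\RR q_!\omega_{\Delta_{123}}\to\omega_{\Delta_{13}}$. The map
$\Phi_K^\gamma$ is obtained from $\gamma(\id_K,\,\cdot\,)$ by composing with
the two structure morphisms of $K$, and then with the same two morphisms.

Besides the functoriality of $\gamma$, we only use its normalization:
\begin{equation}\label{eq:norm}
\gamma(\id_{F_1},\id_{F_2})=\id_{F_1\circ F_2}\quad\text{for }
F_1=\cor_{\{y\}},\ F_2=\cor_{M_{22}\times\{y'\}},
\end{equation}
where $y\in M_{1122}$ and $y'\in M_{33}$. This is a sign convention. Indeed,
for these kernels all the sheaves in the construction of $\gamma$
(see~\cite[\S2.2]{Ik16}) are, in local coordinates, shifted constant sheaves
on linear subspaces. Specialization leaves such sheaves unchanged, so each
step is an isomorphism defined over $\mathbb{Z}$, and the left-hand side
of~\eqref{eq:norm} is $\pm\id$.

\begin{proposition}
Let $\gamma$ be any morphism of functors as above which
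satisfies~\eqref{eq:norm}. Then $\circ^\gamma$ is the product~\eqref{eq:prod},
and $\Phi^\gamma_K=\Phi_K$.
\end{proposition}
\begin{proof}
(i) The class $\mueu(K)$ is the image of $\id_K$ under the morphism
$\muhom(K,K)\to\muhom(\cor_\Delta,\omega_\Delta)$. Since $\gamma$ is
functorial, $\Phi_K^\gamma=\mueu(K)\circ^\gamma(\,\cdot\,)$. It is thus enough
to compare the products.

\medskip\noindent
(ii) Both products come from morphisms $\RR p_{13!}L\to\omega_{13}$. By
adjunction, these are morphisms $L\to p_{13}^!\omega_{13}$ between invertible
objects, and the one given by $\int_{T^*M_2}$ is an isomorphism. Hence
$\circ^\gamma$ is obtained by inserting in the integral~\eqref{eq:prod} a
locally constant function $\kappa\cl M_{123}\to\cor$.

\medskip\noindent
(iii) Let $a=(a_1,a_2,a_3)\in M_{123}$. The skyscraper sheaf
$E_i=\cor_{\{(a_i,a_i)\}}$ is a trace kernel on $M_i$: its $u$ is the
restriction, and its $v$ is the class $[a_i]$ of the point. Its microlocal
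Euler class is the pull-back of $[a_i]$. The object $\omega_2$ on $M_{22}$ is
a trace kernel on $M_2$: its $u$ is $\tau(z_2)$, and its $v$ is the
restriction. Its class is $\tau(\xi_2)$, by Lemma~\ref{le:thom}.

Take $K_{12}=E_1\boxtimes E_2$ and $K_{23}=\omega_2\boxtimes E_3$. By
Lemma~\ref{le:loc}, the product~\eqref{eq:prod} of their classes is
\[
e=\int_{T^*M_2}[a_1]\cup[a_2]\cup\tau(\xi_2)\cup[a_3]=[a_1]\cup[a_3].
\]
This is a free generator of the $\cor$-module of classes with support in the
fiber $T^*_{(a_1,a_3)}M_{13}$. By (ii), the product $\circ^\gamma$ of the same
classes is $\kappa(a)e$. By~\eqref{eq:norm} and the functoriality of $\gamma$,
it is also $\mueu(K_{13})$, which equals $e$ by Theorem~\ref{th:main}.
Therefore $\kappa(a)=1$.
\end{proof}

\subsubsection*{Final remarks}

For $M_1=M_3=\mathrm{pt}$, Theorem~\ref{th:main} computes the scalar
$v_{13}\circ u_{13}\in\cor$ as an intersection number in $T^*M_2$. The
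formulas for external products, proper direct images and non-characteristic
inverse images are other special cases. We refer to \cite[\S\S7--8]{KS14} for
these formulas and for their application to constructible sheaves and
elliptic pairs.

\end{document}
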